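# A Faster FPTAS for Unrelated Machines

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study makespan minimization on a fixed number $m\ge 3$ of unrelated machines. We give a deterministic fully polynomial-time approximation scheme (FPTAS) with running time $\widetilde O(n+(1/\varepsilon)^{m})$, and a randomized one with running time $\widetilde O(n+(1/\varepsilon)^{m-1/(m+2)})$. The best previous scheme with near-linear dependence on $n$, due to Jansen and Mastrolilli (2010), takes $O(n)+(1/\varepsilon)^{O(m)}$ time. Our exponent is within less than one of the exponent $m-1$ recently obtained for the special case of related machines. For three machines, our running time is $\widetilde O(n+(1/\varepsilon)^{2.8})$.

## 1 Introduction

In the problem $Rm\|C_{\max}$, there are $n$ jobs and a constant number $m$ of machines. Job $j$ takes time $p_{ij}$ on machine $i$. A schedule assigns each job to a machine, and the goal is to minimize the makespan, that is, the largest machine load.

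The problem is NP-hard already for two machines. An FPTAS finds a schedule within a factor $1+\varepsilon$ of the optimum in time polynomial in $n$ and $1/\varepsilon$. Horowitz and Sahni gave the first one in 1976. Later work made the dependence on $n$ linear, at the price of a larger exponent of $1/\varepsilon$. See Table 1.

| Running time | Reference |
|---|---|
| $O(mn(mn/\varepsilon)^{m-1})$ | Horowitz and Sahni [HS76] |
| $n(m/\varepsilon)^{O(m)}$ | Jansen and Porkolab [JP01] |
| $O(n)+(\log m/\varepsilon)^{O(m^2)}$ | Fishkin, Jansen and Mastrolilli [FJM08] |
| $O(n)+(m/\varepsilon)^{O(m)}$ | Jansen and Mastrolilli [JM10] |
| $\widetilde O(n+(1/\varepsilon)^{m})$ | This paper |
| $\widetilde O(n+(1/\varepsilon)^{m-1/(m+2)})$ † | This paper |

*Table 1: Approximation schemes for $Rm\|C_{\max}$. A dagger marks a randomized scheme. The notation $\widetilde O$ hides powers of $\log(n/\varepsilon)$ that may depend on $m$.*

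Very recently, Chen, Hu, Lian, Mao and Zhang [CHLMZ26] obtained a randomized $\widetilde O(n+(1/\varepsilon)^{m-1})$-time FPTAS for related machines, where $p_{ij}=p_j/s_i$. There the total work is the same in all schedules, so $m-1$ loads determine the last one. On unrelated machines the load vectors fill an $m$-dimensional region, and a single convolution of two sets of rounded load vectors by the fast Fourier transform (FFT) already costs $(1/\varepsilon)^m$. This suggests the following question.

> Does $Rm\|C_{\max}$ have an FPTAS running in $\widetilde O(n+(1/\varepsilon)^{c})$ time with $c=m$, or even with $c<m$?

We answer both parts affirmatively.

**Theorem 1.** *For every fixed $m\ge3$, $Rm\|C_{\max}$ has a deterministic FPTAS that runs in $\widetilde O(n+(1/\varepsilon)^m)$ time.*

**Theorem 2.** *For every fixed $m\ge3$, $Rm\|C_{\max}$ has a randomized FPTAS that runs in $\widetilde O(n+(1/\varepsilon)^{m-1/(m+2)})$ time and succeeds with high probability.*

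We do not reach the exponent $m-1$, and we do not claim that our exponents are optimal.

### 1.1 Technique Overview

Let $N=1/\varepsilon$. Linear programming handles the tiny jobs and leaves fewer than $N$ jobs. As in Chan's approach to Knapsack [Cha18], we solve the remaining problem for all capacities at once and merge partial solutions along a binary tree. Routine rounding costs $N^m$ at each of $N$ nodes, which gives exponent $m+1$. We improve on this in two steps.

**Second-order rounding.** We never round a load vector. We attach to it a grid point, called its anchor, and charge a quadratic penalty for the distance between the two, as in the Moreau envelope [Mor65]. Moving an anchor to a grid of spacing $h$ then costs only $O(h^2/\varepsilon)$. A node with error budget $\varepsilon b$ can therefore use spacing $\varepsilon\sqrt b$ rather than $\varepsilon b$. Mao [Mao24] obtained a square-root saving of this kind for Knapsack by making random errors cancel.

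The difficulty is that each merge weakens the penalty by a factor of two. We restore it by moving the new anchor halfway toward its load vector. For $m\ge3$, a whole level of the tree then costs $\widetilde O(N^m)$, which proves Theorem 1.

**Proximity.** If small jobs are split at random into two halves, a Pareto-optimal schedule has similar loads on both halves. Bringmann and Cassis [BC23] and He and Xu [HX24] use such concentration for Knapsack. On unrelated machines it can fail, because a job that is short on one machine may be scheduled where it is very long. We show that it holds once the machines are weighted by suitable dual prices.

The prices depend on the unknown target loads. We therefore cover all targets by windows, and let one proximity statement serve every target in a window. Chen, Lian, Mao and Zhang [CLMZ24] use intervals of capacities in this way for Knapsack. Our windows have small total volume, so the convolutions become cheaper. Jobs that are too large to be split at a node are inserted there by dynamic programming. Balancing the two costs proves Theorem 2.

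### 1.2 Further Related Work

When $m$ is part of the input, Lenstra, Shmoys and Tardos [LST90] gave a 2-approximation and showed that ratios below $3/2$ are NP-hard. The case $m=2$ is closely related to bicriteria approximation of Knapsack [CLMZ25].

Lower bounds on the exponent of $1/\varepsilon$ were derived from the Exponential Time Hypothesis [CJZ18] and, for machines with release dates, from its strong form [BDW26]. Recent preprints claim to refute these hypotheses; see the discussion in [CHLMZ26]. Our results do not depend on them.

### 1.3 Paper Outline

Section 2 fixes notation. Section 3 develops tables of load vectors and the operations on them. Section 4 removes the tiny jobs. Section 5 proves the proximity result, and Section 6 gives the two algorithms. Section 7 lists open problems.

## 2 Notation

Let $d=m-1\ge2$. We assume that $N=1/\varepsilon$ is a sufficiently large power of two. Constants may depend on $m$, logarithms are base 2, and arithmetic operations, including rounding, take unit time.

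The *size* of job $j$ is $a_j=\min_i p_{ij}$. A *load vector* of a job set $I$ is the vector in $\mathbb R^m$ of machine loads of some schedule of $I$. A schedule is *Pareto-optimal* if no schedule of the same jobs has a different load vector that is coordinatewise at most its own.

We write $\mathbf 1$ for the all-ones vector, $\mathbf e_i$ for the unit vectors, and $\|\cdot\|$ for the Euclidean norm. For $z\in\mathbb R^m$, let
$$c(z)=z_m,\qquad u(z)=(z_1-z_m,\dots,z_d-z_m)\in\mathbb R^d .$$
The pair $(u(z),c(z))$ determines $z$, and $\|z\|_\infty\le |c(z)|+\|u(z)\|$. We will use the following consequence of the Cauchy–Schwarz inequality. For vectors $x,x'$ and numbers $\lambda,\lambda'>0$,
$$\frac{\|x+x'\|^2}{\lambda+\lambda'}\le\frac{\|x\|^2}{\lambda}+\frac{\|x'\|^2}{\lambda'}. \tag{1}$$

We also use a standard fact about sumsets. Let $X,Y$ be subsets of an integer box of fixed dimension with $M$ points. Then $X+Y$, together with one representation $x+y$ of each of its elements, can be computed deterministically in $M\,\mathrm{polylog}\,M$ time by FFT and witness finding [AN96, ALLT11].

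## 3 Approximating for All Load Vectors

Fix a job set $J$ and a Pareto-optimal *reference schedule* of $J$. The algorithm does not know this schedule. For $I\subseteq J$, let $z^*_I$ be the load vector of its restriction to $I$. By Pareto-optimality,
$$\max_i\,(z-z^*_I)_i\ge0\quad\text{for every load vector $z$ of $I$.} \tag{2}$$
Fix also an integer $L\in[0,\log N]$, which will be the depth of our tree, and put
$$S=(L+1)\varepsilon,\qquad \rho=12(L+1)^3S=O(\varepsilon\log^4N).$$

An *entry* for $I$ is a pair $(z,g)$, where $z$ is a load vector of $I$ and $g\in\mathbb R^d$ is the *anchor*. Its *position* is the point $P\in\mathbb R^m$ given by
$$u(P)=g,\qquad c(P)=c(z)+\|u(z)-g\|^2/\varepsilon .$$
Since $w-w^2/\varepsilon\le\varepsilon/4$ for every real $w$, we have
$$z\le P+(\varepsilon/4)\mathbf 1. \tag{3}$$
A *table* for $I$ is a set of entries for $I$. Each entry stores pointers to the entries from which it was built, so its schedule can be recovered.

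We measure the quality of a table by tests. For $0\le\ell\le L$, a *test at depth $\ell$* is a pair $(\sigma,e)\in\mathbb R\times\mathbb R^d$ with
$$(L+1-\ell)\varepsilon\le\sigma\le S,\qquad \|e\|\le2\ell S .$$
For an entry with position $P$, write $\Delta=P-z^*_I$. Its *score* on the test is
$$c(\Delta)+\frac{\|u(\Delta)-e\|^2}{\sigma}-\frac{\|e\|^2}{\sigma+\varepsilon}.$$
A table *has error $E$ at depth $\ell$* if, for every test at depth $\ell$, some entry has score at most $E$. Adding entries to a table preserves this property.

Entries with a small score lie close to the reference.

**Lemma 3.** *If an entry has score at most $S$ on a test $(\sigma,e)$, then $\|u(\Delta)-e\|\le\|e\|+2S$ and $|c(\Delta)|+\|u(\Delta)\|\le\rho$. In particular, $\|\Delta\|_\infty\le\rho$.*

*Proof.* By (2) and (3), some coordinate of $\Delta$ is at least $-\varepsilon/4$. Hence $c(\Delta)\ge-\|u(\Delta)\|-\varepsilon/4$.

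Let $w=\|u(\Delta)-e\|$, so that $c(\Delta)\ge-w-\|e\|-\varepsilon/4$. Substitute this into the score, multiply by $\sigma$, and use $\varepsilon\le\sigma\le S$. This gives
$$w(w-S)\le\|e\|^2+S\|e\|+\tfrac54S^2 .$$
If $w>\|e\|+2S$, the left side exceeds $\|e\|^2+3S\|e\|+2S^2$, a contradiction. This proves the first claim.

It follows that $\|u(\Delta)\|\le(4L+2)S$ and $c(\Delta)\ge-(4L+3)S$. The bound on the score also gives $c(\Delta)\le S+\|e\|^2/\varepsilon\le S+4L^2(L+1)S$. These bounds imply the second claim. ∎

To *round a table to spacing $h$*, replace each entry $(z,g)$ by the $2^d$ entries $(z,g')$, where $g'$ ranges over the corners of the cell of $h\mathbb Z^d$ containing $g$. Then keep, for each anchor, only one entry with the smallest $c(P)$. This takes near-linear time.

**Lemma 4.** *Rounding to spacing $h$ increases the error by at most $dh^2/(2\varepsilon)$.*

*Proof.* Fix a test and an entry $(z,g)$. Choose a random corner $g'$ with $\mathbb E[g']=g$. Then $\mathbb E\|g'-g\|^2\le dh^2/4$. As a function of the anchor, the score is $(1/\varepsilon+1/\sigma)\|g\|^2$ plus an affine function. So its expectation grows by at most $(2/\varepsilon)\,dh^2/4$, and some corner does at least as well. Among entries with the same anchor, the one with the smallest $c(P)$ has the smallest score. ∎

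To *add a job $j$*, replace each entry $(z,g)$ by the $m$ entries $(z+p_{ij}\mathbf e_i,\ g+u(p_{ij}\mathbf e_i))$.

**Lemma 5.** *(i) Adding a job $j\notin I$ to a table for $I$ gives a table for $I\cup\{j\}$ with the same error.*

*(ii) If $E=dh^2/(2\varepsilon)\le S$, then $\{(0,g):g\in h\mathbb Z^d,\ \|g\|\le\rho\}$ is a table for the empty set with error $E$ at every depth.*

*Proof.* (i) For the machine $i$ that receives $j$ in the reference schedule, both the position and the reference vector move by $p_{ij}\mathbf e_i$. So $\Delta$ is unchanged.

(ii) The entry $(0,\varepsilon e/(\sigma+\varepsilon))$ has score zero on $(\sigma,e)$. By the proof of Lemma 4, some entry $(0,g)$ with $g\in h\mathbb Z^d$ has score at most $E$. By Lemma 3, $\|g\|\le\rho$. ∎

We now describe how to *merge* tables $T_A,T_B$ for disjoint job sets $A,B$ with a *budget* $b\in(0,1]$. Let $h$ and $\alpha$ be the largest powers of two that are at most $\varepsilon\sqrt b$ and $\varepsilon b$, respectively. Note that $h$ is a multiple of $\alpha$. Let
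$$\Lambda=\{P\in\mathbb R^m: u(P)\in h\mathbb Z^d,\ c(P)\in\alpha\mathbb Z\}.$$

1. Round both tables to spacing $h$. Raise each position along $\mathbf 1$ by less than $\alpha$ so that it lies in $\Lambda$. Call the resulting points the *marks* of $A$ and of $B$.
2. Choose a family of *windows*, which are axis-parallel boxes in $\mathbb R^m$ with all sides at least $\varepsilon$. The choice may depend on the marks.
3. For each window, compute all sums of a mark of $A$ and a mark of $B$ that both lie in the window.
4. For each sum $M$, take one pair of entries $(z_1,g_1),(z_2,g_2)$ whose marks add up to $M$. Put $z=z_1+z_2$, and output the entry $\big(z,\ (u(z)+u(M))/2\big)$.

**Lemma 6.** *Steps 3 and 4 take $\widetilde O\big(V/((\varepsilon\sqrt b)^d\,\varepsilon b)\big)$ time, given the marks in each window, where $V$ is the total volume of the windows.*

*Suppose that $T_A,T_B$ have errors $E_A,E_B$ at depth $\ell+1\le L$, and that $E=E_A+E_B+(m+1)\varepsilon b\le S$. Suppose also that one window contains all points within $\ell_\infty$-distance $2\rho$ of $z_A^*$ or of $z_B^*$. Then the output is a table for $A\cup B$ with error $E$ at depth $\ell$.*

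*Proof.* Consider a window $X$ whose shortest side is in direction $k$. The linear map
$$P\mapsto\big(P_k/\alpha,\ ((P_i-P_k)/h)_{i\ne k}\big)$$
is injective and takes integer values on $\Lambda$. It sends $X\cap\Lambda$ into an integer box with $O(\mathrm{vol}(X)/(h^d\alpha))$ points. The time bound follows from the sumset algorithm of Section 2.

For the error bound, let $E_A'=E_A+d\varepsilon b/2$ and $E_B'=E_B+d\varepsilon b/2$. By Lemma 4, these are errors of the rounded tables.

Fix a test $(\sigma,e)$ at depth $\ell$. It is also a test at depth $\ell+1$, so some entry for $A$, with deviation $\Delta_A$, has score at most $E_A'$. Put $e'=e-u(\Delta_A)$. By Lemma 3, $\|e'\|\le2(\ell+1)S$. Hence $(\sigma-\varepsilon,e')$ is a test at depth $\ell+1$, and some entry for $B$, with deviation $\Delta_B$, has score at most $E'_B$ on it. Thus
$$c(\Delta_A)+\frac{\|e'\|^2}{\sigma}-\frac{\|e\|^2}{\sigma+\varepsilon}\le E_A',\qquad
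c(\Delta_B)+\frac{\|u(\Delta_B)-e'\|^2}{\sigma-\varepsilon}-\frac{\|e'\|^2}{\sigma}\le E'_B .$$
By Lemma 3, the marks of these entries lie within $\rho+\alpha\le2\rho$ of $z_A^*$ and $z^*_B$, respectively. So Step 3 finds their sum $M$. Let $D=M-z^*_{A\cup B}$. Adding the two inequalities, and allowing $2\alpha$ for raising the positions, we obtain
$$c(D)+\frac{\|u(D)-e\|^2}{\sigma-\varepsilon}-\frac{\|e\|^2}{\sigma+\varepsilon}\le E. \tag{4}$$

Step 4 may use a different pair of entries with the same sum $M$. Let $z$ be its total load vector and let $r=u(z)-u(M)$. For any such pair, (1) gives
$$c(z)+\frac{\|r\|^2}{2\varepsilon}\le \sum_{q=1}^2\Big(c(z_q)+\frac{\|u(z_q)-g_q\|^2}{\varepsilon}\Big)\le c(M).$$
The output entry has anchor $u(M)+r/2$, so its position $P$ satisfies
$$c(P)=c(z)+\frac{\|r\|^2}{4\varepsilon}\le c(M)-\frac{\|r\|^2}{4\varepsilon}.$$
Applying (1) once more,
$$\frac{\|u(D)+r/2-e\|^2}{\sigma}\le\frac{\|u(D)-e\|^2}{\sigma-\varepsilon}+\frac{\|r\|^2}{4\varepsilon}.$$
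The two terms $\|r\|^2/(4\varepsilon)$ cancel. Hence the score of the output entry is at most the left side of (4). ∎

## 4 Reducing the Problem

It suffices to solve the following reduced problem $\mathrm{RP}(\varepsilon)$.

> The input is a set $J$ of jobs of total size at most 1, each of size greater than $\varepsilon$. An unknown Pareto-optimal reference schedule of $J$ has all loads at most 1. Compute a list of load vectors of $J$, with recoverable schedules, that contains some $z\le z^*_J+2\rho\mathbf 1$.

Note that $|J|<N$. A table for $J$ with error $S$ at depth 0 solves $\mathrm{RP}(\varepsilon)$: apply Lemma 3 to the test $(S,0)$, and then (3).

We need a standard rounding of fractional schedules, as in [LST90].

**Lemma 7.** *Given a fractional schedule with load vector $z$ of jobs of size at most $s$, we can find in linear time a schedule with load vector at most $z+ms\mathbf 1$.*

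*Proof.* Suppose that $m+1$ jobs are split. For each such job $j$, choose two machines $i,i'$ on which it has a positive fraction. The $m+1$ vectors $p_{ij}\mathbf e_i-p_{i'j}\mathbf e_{i'}$ are linearly dependent. Shift the fractions along this dependence until one of them becomes zero. The loads do not change. After linearly many such steps, at most $m$ jobs are split. Move each of them entirely to its fastest machine. ∎

**Scaling.** Jobs of size zero can be scheduled for free. Scale the others so that $\sum_j a_j=1$. Then $1/m\le\mathrm{OPT}\le1$. Replace every $p_{ij}>2$ by 2, which does not affect schedules of makespan less than 2.

It now suffices to achieve additive error $O(\varepsilon\log^4N)$. Decreasing $\varepsilon$ by a polylogarithmic factor turns this into the required relative error.

**Dealing with Tiny Jobs.** Call a job *tiny* if $a_j\le\varepsilon$, and let $J$ consist of the other jobs. For a load vector $z$ of $J$, let $F(z)$ be the smallest makespan obtained by adding a fractional schedule of the tiny jobs to $z$. Let $\Sigma=\{y\ge0:\sum_iy_i=1\}$. By the minimax theorem,
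$$F(z)=\max_{y\in\Sigma}f(y),\qquad f(y)=y\cdot z+\sum_{j\text{ tiny}}\min_i y_ip_{ij}.$$

We claim that, after $\widetilde O(n)$ preprocessing, $F(z)$ can be estimated within $\varepsilon$ in polylogarithmic time. Let $\phi(y)$ be the load vector obtained by sending each tiny job to the first machine that minimizes $y_ip_{ij}$. Whether job $j$ goes to machine $i$ is determined by $d$ threshold conditions on the ratios $p_{kj}/p_{ij}$. Hence orthogonal range sums [Ben80] give $\phi(y)$ in polylogarithmic time. This yields the value $f(y)=y\cdot(z+\phi(y))$ and the supergradient $z+\phi(y)$.

In fixed dimension, the ellipsoid method maximizes a concave function with values in $[0,2n]$ to within $\varepsilon$ using $O(\log(n/\varepsilon))$ such queries [GLS88]. Let $y^1,y^2,\dots$ be the queried points. The same run is also a valid run for the function
$$\bar f(y)=\min_k\ y\cdot(z+\phi(y^k)),$$
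which agrees with $f$ at these points. Therefore $F(z)\le\max_\Sigma\bar f\le F(z)+\varepsilon$.

By the minimax theorem again, some convex combination of the schedules behind the vectors $\phi(y^k)$ has makespan $\max_\Sigma\bar f$ when added to $z$. A linear program of logarithmic size finds this combination, which proves the claim.

**Combining the Two Parts.** The restriction of an optimal schedule to $J$ is dominated by a Pareto-optimal schedule, which we take as the reference. Then $F(z^*_J)\le\mathrm{OPT}$. So a solution of $\mathrm{RP}(\varepsilon)$ contains a vector $z$ with $F(z)\le\mathrm{OPT}+2\rho$.

We estimate $F$ on the whole list and take the best vector. We then write down its fractional schedule of the tiny jobs in $\widetilde O(n)$ time and apply Lemma 7. The makespan is at most $\mathrm{OPT}+2\rho+(m+1)\varepsilon$. We have proved the following.

**Lemma 8.** *If $\mathrm{RP}(\varepsilon)$ can be solved in $\widetilde O(N^c)$ time for a constant $c$, then $Rm\|C_{\max}$ has an FPTAS that runs in $\widetilde O(n+(1/\varepsilon)^c)$ time, with the same success probability.*

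## 5 A Proximity Result

The result of this section provides prices for the machines with two properties. The reference schedule is nearly the cheapest schedule on every subset of the jobs. Moreover, its priced loads are nearly balanced under a random split.

**Lemma 9.** *Let $I\subseteq J$ consist of jobs of size at most $s>0$ and total size at most $\mu$, where $\mu\ge s$. There is $y\in\Sigma$, depending only on $I$, $s$ and the reference schedule, such that the following hold.*

*(i) For every $A\subseteq I$ and every load vector $z$ of $A$, we have $y\cdot z\ge y\cdot z_A^*-(m+1)s$.*

*(ii) Split $I$ into $A$ and $B$ by independent fair coins. For any $\Gamma>0$, with probability at least $1-2m\exp(-\Gamma)$,*
$$y_i\,|(z_A^*-z^*_B)_i|\le(m+2)\sqrt{2\Gamma s\mu}\quad\text{for all } i.$$

*Proof.* Let $K$ be the set of vectors that are coordinatewise at least the load vector of some fractional schedule of $I$. This set is closed and convex. The point $z^*_I-(m+1)s\mathbf 1$ is not in $K$. Otherwise Lemma 7 would give a load vector at most $z_I^*-s\mathbf 1$, contradicting (2).

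Since $K$ is closed upward, a separating hyperplane has a normal $y\in\Sigma$. It satisfies
$$y\cdot z^*_I-(m+1)s\le\min_{x\in K}y\cdot x=\sum_{j\in I}\min_i y_ip_{ij}.$$
Let $w_j=y_ip_{ij}$, where $i$ is the machine of $j$ in the reference schedule. Define the *excess* of $j$ as $w_j-\min_ky_kp_{kj}$. The excesses are nonnegative, and by the last inequality they sum to at most $(m+1)s$. Summing over $A$ gives (i).

Since $\min_ky_kp_{kj}\le a_j$, we have $w_j\le(m+2)s$ and $\sum_jw_j\le(m+2)\mu$. Hence $\sum_jw_j^2\le(m+2)^2s\mu$. The quantity $y_i(z_A^*-z_B^*)_i$ is the sum of the numbers $w_j$ over the jobs on machine $i$, with independent random signs. Hoeffding's inequality and a union bound over $i$ give (ii). ∎

## 6 The Algorithm

Fix an instance $J$ of $\mathrm{RP}(\varepsilon)$. Both algorithms work bottom-up in a complete binary tree of depth $L$ whose root has depth 0. Each job is placed at one node. Let $J_v$ be the set of jobs placed in the subtree of $v$, and write $z_v^*=z^*_{J_v}$.

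The right budget for a node depends on the unknown vector $z_v^*$. We try polylogarithmically many *guesses* and let $T_v$ be the union of the resulting tables. Wrong guesses are harmless, since they also produce valid entries.

### 6.1 A Deterministic Scheme

**Lemma 10.** *$\mathrm{RP}(\varepsilon)$ can be solved deterministically in $\widetilde O(N^m)$ time.*

*Proof.* Let $L=\log N$, and place the jobs at distinct leaves. Let $\mu_v$ be the total size of $J_v$. A guess is a power of two $\beta\in[\varepsilon,1]$, and its budget is $b=\beta/(2(m+1)^2)$.

At a leaf, take the table of Lemma 5(ii) with a spacing between $\varepsilon\sqrt b/2$ and $\varepsilon\sqrt b$, and add the job placed there, if any.

At an internal node $v$, merge the tables of the children with budget $b$, using $m$ windows. The $k$-th window has side $[-2\rho,\mu_v+2\rho]$ in direction $k$ and side $[-2\rho,\beta+2\rho]$ in every other direction.

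*Correctness.* The correct guess $\beta_v$ is the smallest one that is at least $\|z_v^*\|_\infty$. Sending each job of $J_v$ to its fastest machine gives loads at most $\mu_v$. So by (2), $(z_v^*)_k\le\mu_v$ for some $k$. The reference vectors of both children lie between $0$ and $z_v^*$. Hence the $k$-th window for $\beta_v$ satisfies the condition of Lemma 6.

Each node therefore adds at most $(m+1)\varepsilon b=\varepsilon\beta_v/(2(m+1))$ to the error. On one level, the sets $J_v$ are disjoint and there are at most $N$ nodes, so
$$\sum_v\beta_v\le2\sum_v(\varepsilon+\|z_v^*\|_\infty)\le2(m+1).$$
Each level thus adds at most $\varepsilon$. By induction, all errors are at most $(L+1)\varepsilon=S$, and the root table solves $\mathrm{RP}(\varepsilon)$.

*Running time.* A leaf takes $\widetilde O(b^{-d/2})=\widetilde O(N^{d/2})$ time. At an internal node, the windows have volume $\widetilde O(\beta^d(\mu_v+\varepsilon))$. By Lemma 6, the merge takes time
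$$\widetilde O\big(N^m\beta^{d/2-1}(\mu_v+\varepsilon)\big)=\widetilde O\big(N^m(\mu_v+\varepsilon)\big),$$
where we used $d\ge2$. This also bounds the size of $T_v$, and hence the time that the parent spends reading it. On each level, $\sum_v(\mu_v+\varepsilon)\le2$. ∎

Theorem 1 follows from Lemmas 8 and 10. The rest of this section proves Theorem 2.

### 6.2 Distributing the Jobs

Let $t$ be the smallest power of two that is at least $N^{2/(m+2)}$. Put $L=\log(N/t)$ and $\Gamma=10\lceil\log(mN)\rceil$.

The *depth* of job $j$ is the largest $\ell\in\{1,\dots,L\}$ with $a_j\le2^{-\ell}/t$, or 0 if there is no such $\ell$. Each job starts at the root, independently takes as many uniformly random downward steps as its depth, and is placed where it stops. This layering by size follows Bringmann [Bri17].

A guess at a node of depth $\ell$ is now a vector $\beta\in\{2^{-\ell},2^{-\ell+1},\dots,1\}^m$. Its weight and its budget are
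$$\omega=2^{-\ell}\prod_{i=1}^m(2^\ell\beta_i),\qquad b=\frac{\omega}{10\cdot4^m(2m+1)(L+1)} .$$
We only try guesses with $b\le1$. The *correct* guess at $v$ is the coordinatewise smallest $\beta\ge z_v^*$, and $b_v$ denotes its budget. Finally, let
$$R_\ell=2(m+2)\Gamma\,2^{-\ell}/\sqrt t+2\rho .$$
Since $\varepsilon\le2^{-\ell}/t$, we have $R_\ell=\widetilde O(2^{-\ell}/\sqrt t)$. In particular, both $R_\ell$ and $\rho$ are $\widetilde O(\beta_i)$ for every $i$.

**Lemma 11.** *With probability at least $4/5$, all of the following hold.*

*(a) At most $\Gamma t$ jobs are placed at each node.*

*(b) $(2m+1)\sum_vb_v\le1$. In particular, every correct guess is tried.*

*(c) For each internal node of depth $\ell$, let $A$ and $B$ be the job sets of its two child subtrees. There is $y\in\Sigma$ such that $y_i|(z^*_A-z^*_B)_i|\le R_\ell$ for all $i$, and $y\cdot z\ge y\cdot z_A^*-R_\ell+\varepsilon/4$ for every load vector $z$ of $A$.*

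*Proof.* We use the Chernoff bound in the following form. A sum of independent $[0,1]$-valued variables exceeds $x$ with probability at most $2^{-x}$, provided that $x$ is at least six times its mean.

(a) A job of depth $\ell$ has size greater than $2^{-\ell-1}/t$. For $\ell=L$, this holds because $a_j>\varepsilon$. So a node receives at most $2t$ jobs in expectation, and (a) fails at a given node with probability at most $2^{-\Gamma}$.

(b) Let $v$ have depth $\ell$. Each coordinate of $z_v^*$ has expectation at most $2^{-\ell}$. The coordinates are independent, since they depend on disjoint sets of jobs. The correct guess satisfies $2^\ell\beta_i\le2(1+2^\ell(z_v^*)_i)$, so its expected weight is at most $2^{-\ell}4^m$.

The expected total weight of all nodes is therefore at most $4^m(L+1)$. By Markov's inequality, (b) fails with probability at most $1/10$.

(c) The set $I=A\cup B$ is determined by the first $\ell$ steps of the jobs. Its jobs have size at most $s=2^{-\ell}/t$, and its expected total size is at most $2^{-\ell}$. So its total size exceeds $\mu=\Gamma2^{-\ell}$ with probability at most $2^{-\Gamma}$.

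Condition on a set $I$ of total size at most $\mu$. The next step of the jobs splits $I$ by independent fair coins. We have $R_\ell\ge(m+2)\sqrt{2\Gamma s\mu}$ and $R_\ell\ge(m+1)s+\varepsilon/4$. By Lemma 9, (c) then fails at this node with probability at most $2m\exp(-\Gamma)$.

There are fewer than $2N$ nodes, so (a) or (c) fails with probability at most $1/10$. ∎

The algorithm checks (a) and aborts if it fails. The weights were chosen so that all guesses are cheap, in the following sense.

**Lemma 12.** *For every guess at depth $\ell$ and every machine $k$,*
$$\frac{\prod_{i\ne k}\beta_i}{(\varepsilon\sqrt b)^d}=\widetilde O(2^{-\ell}N^d).$$

*Proof.* Since $\beta_k\ge2^{-\ell}$, the numerator is at most $2^{-\ell(d-1)}\omega$. The ratio is therefore $\widetilde O(N^d\,2^{-\ell(d-1)}\omega^{1-d/2})$. As $\omega\ge2^{-\ell}$ and $d\ge2$, this is $\widetilde O(N^d2^{-\ell d/2})=\widetilde O(2^{-\ell}N^d)$. ∎

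### 6.3 Dealing with the Children of a Node

Fix an internal node $v$ of depth $\ell$ and a guess $\beta$. Let $A,B$ be the job sets of the child subtrees, and write $R=R_\ell$. We merge the two child tables with budget $b$, using the following windows.

Try every machine $k$ and every choice of widths $R_i\in\{R,2R,4R,\dots\}$ with $R_i\le2\max\{R,\beta_i\}$, for $i\ne k$. Cover $\prod_{i\ne k}[0,\beta_i]$ by a grid of *tiles* with sides $R_i$. For each tile, do the following.

1. Extend the tile by $2R_i$ at both ends in every direction $i\ne k$.
2. Among the marks of $A$ whose coordinates other than $k$ lie in the extended tile, let $q$ be the smallest $k$-th coordinate. Skip the tile if there is no such mark.
3. Create the window that is the product of the extended tile and the interval $[q-7m^2R,\ q+7m^2R]$ in direction $k$.

**Lemma 13.** *Apart from reading the child tables, this merge takes $\widetilde O(2^{-\ell}N^m/\sqrt t)$ time. If $\beta$ is correct, Lemma 11(c) holds, and the rounded table for $A$ has error at most $S$, then some window satisfies the condition of Lemma 6.*

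*Proof.* There are polylogarithmically many choices of $k$ and the widths. For each choice, a mark lies over $O(1)$ extended tiles, so the marks can be distributed to the windows in near-linear time. The windows have total volume $\widetilde O(R\prod_{i\ne k}\beta_i)$, because $R_i=\widetilde O(\beta_i)$. By Lemmas 6 and 12, the time is
$$\widetilde O\Big(2^{-\ell}N^d\cdot\frac{R}{\varepsilon b}\Big)=\widetilde O(2^{-\ell}N^m/\sqrt t).$$
Here we used $R=\widetilde O(2^{-\ell}/\sqrt t)$ and $1/b=\widetilde O(2^\ell)$.

For the second claim, take $y$ from Lemma 11(c), and choose $k$ with $y_k\ge1/m$. For $i\ne k$, choose the smallest width $R_i$ that is at least $\min\{R/y_i,\beta_i\}$, where $R/0=\infty$. This width is among those tried, and $y_iR_i\le2R$. Since $0\le z_A^*,z_B^*\le\beta$, we also have
$$|(z_A^*-z_B^*)_i|\le R_i\quad(i\ne k),\qquad |(z_A^*-z_B^*)_k|\le mR .$$

Consider a tile that contains the projection of $z_A^*$. As $2\rho\le R\le R_i$, its extension contains the projection of every point within $2\rho$ of $z_A^*$ or $z_B^*$. It remains to check direction $k$.

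By Lemma 3, some mark of $A$ is within $2\rho$ of $z_A^*$. So the tile is not skipped, and $q\le(z_A^*)_k+R$.

Conversely, let $P$ be any mark of $A$ over the extended tile. Marks satisfy (3), so Lemma 11(c) gives $y\cdot P\ge y\cdot z_A^*-R$. We also have $|(P-z_A^*)_i|\le3R_i$ for $i\ne k$. Hence
$$y_k(P-z_A^*)_k\ge-R-\sum_{i\ne k}3y_iR_i\ge-6mR .$$
Thus $q\ge(z_A^*)_k-6m^2R$. Every point within $2\rho$ of $z_A^*$ or $z_B^*$ therefore has its $k$-th coordinate within $6m^2R+mR+R\le7m^2R$ of $q$. ∎

### 6.4 Dealing with the Jobs Placed at a Node

Fix a node $v$ of depth $\ell$ and a guess $\beta$. Let $\kappa=\Gamma t$, and let $h'$ be the largest power of two that is at most $\varepsilon\sqrt{b/\kappa}$. To *trim* a table, round it to spacing $h'$ and delete all entries whose position is outside $\prod_i[-\rho,\beta_i+\rho]$.

If $v$ is internal, start by trimming the output of Section 6.3. If $v$ is a leaf, start with the table of Lemma 5(ii) for spacing $h'$. Then add the jobs placed at $v$ one by one, and trim after each job.

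**Lemma 14.** *Apart from reading the output of Section 6.3, this takes $\widetilde O(2^{-\ell}N^dt^{1+d/2})$ time. If $\beta$ is correct, the error grows by at most $m\varepsilon b$, provided that the resulting bound is at most $S$.*

*Proof.* Let $k$ minimize $\beta_k$. The anchor of a position $P$ is determined by the differences $P_i-P_k$ for $i\ne k$. After trimming, these are multiples of $h'$ in intervals of length $\widetilde O(\beta_i)$. By Lemma 12, a trimmed table has size
$$\widetilde O\Big(\prod_{i\ne k}\frac{\beta_i}{h'}\Big)=\widetilde O(2^{-\ell}N^dt^{d/2}).$$
The initial table at a leaf has size $O((\rho/h')^d)$, which obeys the same bound. At most $\kappa=\widetilde O(t)$ jobs are added, and the time bound follows.

There are at most $\kappa+1$ roundings, counting the initial table at a leaf as one. By Lemmas 4 and 5, they add at most $(\kappa+1)\,d\varepsilon b/(2\kappa)\le m\varepsilon b$ to the error.

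If $\beta$ is correct, the reference vector of the current job set always lies between $0$ and $\beta$. By Lemma 3, an entry with score at most $S$ on some test is then never deleted for lying outside the box. So the deletions add no error. ∎

### 6.5 Putting Things Together

**Lemma 15.** *$\mathrm{RP}(\varepsilon)$ can be solved in $\widetilde O(N^{m-1/(m+2)})$ time with probability at least $4/5$.*

*Proof.* Assume the events of Lemma 11. We claim that, for each node $v$, the table $T_v$ has error
$$(2m+1)\varepsilon\sum_{w\text{ in the subtree of }v}b_w$$
at the depth of $v$. By Lemma 11(b), this quantity is always at most $\varepsilon\le S$.

The claim follows by induction from the leaves. For the correct guess at $v$, the merge adds at most $(m+1)\varepsilon b_v$ by Lemmas 6 and 13. Inserting the jobs placed at $v$ adds at most $m\varepsilon b_v$ by Lemma 14. The root table therefore solves $\mathrm{RP}(\varepsilon)$.

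The time bounds of Lemmas 13 and 14 hold for all guesses in every run that does not abort. They also bound the sizes of the tables produced, so they cover the cost of reading these tables. There are $2^\ell$ nodes of depth $\ell$, and each has polylogarithmically many guesses. The total time is
$$\widetilde O\big(N^m/\sqrt t+N^{m-1}t^{(m+1)/2}\big).$$
For $t=\Theta(N^{2/(m+2)})$, both terms are $\widetilde O(N^{m-1/(m+2)})$. ∎

Run this algorithm $O(\log(n/\varepsilon))$ times and concatenate the lists. The combined list solves $\mathrm{RP}(\varepsilon)$ with high probability, and Theorem 2 follows from Lemma 8.

## 7 Conclusion

We have shown that $m\ge3$ unrelated machines can be scheduled within a factor $1+\varepsilon$ in time near-linear in $n$, with an exponent of $1/\varepsilon$ strictly below $m$. The main open problem is whether the exponent $m-1$ known for related machines can be attained.

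A first step would be an exponent $m-\delta$ with $\delta>0$ independent of $m$. In our algorithm, the obstacle is the factor $t^{d/2}$ in Lemma 14, which pays for $\widetilde O(t)$ consecutive roundings. It is also open whether an exponent below $m$ can be achieved deterministically.

## References

- [ALLT11] Y. Aumann, M. Lewenstein, N. Lewenstein, and D. Tsur. Finding witnesses by peeling. *ACM Trans. Algorithms* 7, 2011.
- [AN96] N. Alon and M. Naor. Derandomization, witnesses for Boolean matrix multiplication and construction of perfect hash functions. *Algorithmica* 16, 1996.
- [BC23] K. Bringmann and A. Cassis. Faster 0-1-Knapsack via near-convex min-plus-convolution. *ESA*, 2023.
- [BDW26] K. Bringmann, A. Dürr, and K. Węgrzycki. Tight (S)ETH-based lower bounds for pseudopolynomial algorithms for bin packing and multi-machine scheduling. arXiv:2603.12999.
- [Ben80] J. L. Bentley. Multidimensional divide-and-conquer. *Commun. ACM* 23, 1980.
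- [Bri17] K. Bringmann. A near-linear pseudopolynomial time algorithm for Subset Sum. *SODA*, 2017.
- [Cha18] T. M. Chan. Approximation schemes for 0-1 Knapsack. *SOSA*, 2018.
- [CHLMZ26] L. Chen, T. Hu, J. Lian, Y. Mao, and G. Zhang. Faster approximation schemes for scheduling on related machines. arXiv:2612.42845.
- [CJZ18] L. Chen, K. Jansen, and G. Zhang. On the optimality of exact and approximation algorithms for scheduling problems. *J. Comput. Syst. Sci.* 96, 2018.
- [CLMZ24] L. Chen, J. Lian, Y. Mao, and G. Zhang. A nearly quadratic-time FPTAS for Knapsack. *STOC*, 2024.
- [CLMZ25] L. Chen, J. Lian, Y. Mao, and G. Zhang. Weakly approximating Knapsack in subquadratic time. *ICALP*, 2025.
- [FJM08] A. V. Fishkin, K. Jansen, and M. Mastrolilli. Grouping techniques for scheduling problems: simpler and faster. *Algorithmica* 51, 2008.
- [GLS88] M. Grötschel, L. Lovász, and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
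- [HS76] E. Horowitz and S. Sahni. Exact and approximate algorithms for scheduling nonidentical processors. *J. ACM* 23, 1976.
- [HX24] Q. He and Z. Xu. Simple and faster algorithms for Knapsack. *SOSA*, 2024.
- [JM10] K. Jansen and M. Mastrolilli. Scheduling unrelated parallel machines: linear programming strikes back. Technical report, University of Kiel, 2010.
- [JP01] K. Jansen and L. Porkolab. Improved approximation schemes for scheduling unrelated parallel machines. *Math. Oper. Res.* 26, 2001.
- [LST90] J. K. Lenstra, D. B. Shmoys, and É. Tardos. Approximation algorithms for scheduling unrelated parallel machines. *Math. Program.* 46, 1990.
- [Mao24] X. Mao. $(1-\epsilon)$-approximation of Knapsack in nearly quadratic time. *STOC*, 2024.
- [Mor65] J.-J. Moreau. Proximité et dualité dans un espace hilbertien. *Bull. Soc. Math. France* 93, 1965.
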